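\documentclass[a4paper,12pt]{article}

\usepackage{parskip}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist{nolistsep}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mcf}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\ft}{\widetilde{f}}
\newcommand{\fst}{\widetilde{f^*}}
\newcommand{\valP}{\operatorname{val}(\mcf{P})}
\newcommand{\valD}{\operatorname{val}(\mcf{D})}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\epi}{epi}
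\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\spn}{span}

\title{\bfseries\sffamily Termination of Operator Splitting on the Homogeneous Self-Dual Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Douglas-Rachford splitting on the homogeneous self-dual embedding, the method behind the SCS solver, is meant to return a primal-dual solution or an infeasibility certificate whenever one exists.
  We show that it can fail to do so.
  For every curved cone, including the second-order, semidefinite, exponential and power cones, we construct a solvable feasibility problem in two variables on which the method never stops.
  We then prove that the method terminates for every tolerance if the primal or the dual problem is strictly feasible, for an arbitrary convex objective and without assuming attainment, and that its limit is conclusive on every linear or quadratic program.
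  It follows that the method terminates on all problems over a semialgebraic cone if and only if the cone is polyhedral.
  Finally, we show that one additional scalar comparison per iteration gives termination under strong duality alone.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{homogeneous self-dual embedding (HSDE)} merges a convex problem and its dual into one feasibility problem with two additional scalars, $\tau$ and $\kappa$ \cite{GT56,YTM94}.
In the conic setting, a solution with $\tau>0$ gives a primal-dual solution and one with $\kappa>0$ gives an infeasibility certificate, while one with $\tau=\kappa=0$ may carry no answer at all.
Solutions of the last kind can coexist with useful ones.
This is harmless for path-following methods, which approach a maximally complementary solution and thus find a useful one if there is any \cite{YTM94,LSZ00,PFA17}.

Operator splitting has no such selection property.
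The SCS solver applies the \emph{Douglas-Rachford algorithm (DRA)} to the HSDE of a linear \cite{OCPB16} or quadratic \cite{OD21} cone program.
Banjac \cite{Ban26} recently used perspective functions to extend the embedding and the algorithm to general convex objectives.
All three papers show that, if a useful solution exists, suitably initialized iterates stay away from zero.
However, the stopping tests divide the residuals by $\tau$ or by the violation of a certificate inequality, and both can vanish at a nonzero limit.
As observed in \cite{OD21}, this cannot happen if the primal-dual solution set is nonempty and bounded.
We are not aware of a proof or a disproof of termination for the remaining problems.
The results on infeasible and pathological problems in \cite{BGSB19,LRY19,RLY19} concern DRA applied to the problem itself, which is a different iteration.

In this paper we establish when the method stops; see Table~\ref{tab:summary}.
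It can run forever, from its default initial point, on a solvable problem over any curved cone (Theorem~\ref{thm:fail}).
Such a failure needs a non-polyhedral problem on which Slater's condition fails for both the primal and the dual: in all other cases the method terminates (Theorem~\ref{thm:main}).
A one-line safeguard gives termination under strong duality, which is the standing assumption of \cite{OCPB16,Ban26} (Theorem~\ref{thm:safe}).

\begin{table}[t]
\centering
\begin{tabular}{l | c c}
  Assumption & original algorithm & with safeguard \\
  \hline
  primal or dual strictly feasible & terminates & terminates \\
  piecewise linear-quadratic problem & conclusive limit & terminates \\
  a solution or a certificate exists & may never stop & $O(R^2/\eps^2)$ iterations \\
  strong duality & may never stop & terminates
\end{tabular}
\caption{Guarantees proved in this paper. Here $R$ is the norm of a solution or of a normalized certificate, and $\eps$ is the tolerance.}
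\label{tab:summary}
\end{table}

The termination proof uses generating functions in the manner of Pringsheim's theorem.
The closest earlier result is due to Liu, Lu and Ge \cite{LLG26}, who use this device to show that the primal-dual hybrid gradient method identifies degenerate constraints of a linear program in finite time.
Our Lemma~\ref{lem:pringsheim} extends their Lemma~6 from sequences in an orthant to sequences that only approach a general cone, and our polyhedral case is close to their argument.
An earlier instance of the same rigidity is the finite convergence of DRA on strictly feasible affine-polyhedral problems \cite{Spi85,BDNP16}.
The counterexample lets the iterates drift along the fixed points of a nearby problem.
Kang and Yang \cite{KY26} use this effect to explain long plateaus, whereas here the drift never ends.

We recall the algorithm in \S\ref{sec:prelim} and fix its stopping tests in \S\ref{sec:criteria}.
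Termination is proved in \S\ref{sec:main}, the counterexample is built in \S\ref{sec:fail}, and the safeguard is analyzed in \S\ref{sec:safe}.

\subsection{Notation}

Throughout, $\mcf{H}$ is a finite-dimensional real Hilbert space and $f\colon\mcf{H}\to\left]-\infty,+\infty\right]$ is proper, lower semicontinuous and convex.
Its conjugate is $f^*$, and its recession function $\rec f$ is the support function of $\dom f^*$.
Its perspective $\ft(x,\tau)$ equals $\tau f(x/\tau)$ for $\tau>0$, $(\rec f)(x)$ for $\tau=0$, and $+\infty$ for $\tau<0$.
We write $P_C$, $\iota_C$ and $\ri C$ for the projection onto, the indicator function of, and the relative interior of a convex set $C$, and $C^\ominus$ and $C^\oplus=-C^\ominus$ for its polar and dual cones.
The relation $a\lesssim b$ means that $a$ is at most a constant multiple of $b$, with a constant that does not depend on the iterate.

We call $f$ \emph{piecewise linear-quadratic (PLQ)} if its domain is a finite union of polyhedra on each of which $f$ is a polynomial of degree at most two.
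In that case $f^*$ is PLQ, $\dom f$ is a polyhedron, and the graph of $\partial f$ is a finite union of polyhedra \cite[10.21, 11.14, 12.30]{RW98}.

\section{Preliminaries on the Embedding}\label{sec:prelim}

Let $K\subseteq\mcf{H}$ be a nonempty closed convex cone.
We study the pair of problems
\begin{align}
  &\text{minimize} \quad f(x) \quad\text{subject to}\quad x\in K, \tag{$\mcf{P}$}\label{eqn:P}\\
  &\text{maximize} \quad -f^*(\nu) \quad\text{subject to}\quad \nu\in K^\oplus, \tag{$\mcf{D}$}\label{eqn:D}
\end{align}
whose optimal values in $[-\infty,+\infty]$ are $\valP$ and $\valD$.
Minimizing a sum $f_1+f_2$ has this form, with $f(x_1,x_2)=f_1(x_1)+f_2(x_2)$ and $K$ the diagonal subspace.
The embedding of \cite{Ban26} is built on the cone
\[
  \mcf{F} \eqdef \lbrace (x,\nu,\tau,\kappa) \mid \ft(x,\tau)+\fst(\nu,\tau)\le-\kappa \rbrace.
\]
Algorithm~\ref{alg:dra} is \cite[Alg.~1]{Ban26} with second function $\iota_K$, to which we have added the usual relaxation parameter $\alpha$.

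\begin{algorithm}[t]
\caption{DRA for the HSDE of problem~\eqref{eqn:P}.}
\label{alg:dra}
\begin{algorithmic}[1]
  \State {\bf given} $\alpha\in\left]0,2\right[$, $p^1\in\mcf{H}$ and $r^1>0$ (default: $p^1=0$, $r^1=1$)
  \For{$k=1,2,\ldots$}
    \State $(x^k,\nu^k,\tau^k,\kappa^k) \gets P_{\mcf{F}}(p^k,p^k,r^k,r^k)$
    \State $(\tilde x^k,\tilde\tau^k) \gets \big(P_K(2x^k-p^k),\,\max(2\tau^k-r^k,0)\big)$
    \State $(\tilde\nu^k,\tilde\kappa^k) \gets (\tilde x^k,\tilde\tau^k)-(2x^k-p^k,\,2\tau^k-r^k)$
    \State $(p^{k+1},r^{k+1}) \gets (p^k,r^k)+\alpha(\tilde x^k-x^k,\,\tilde\tau^k-\tau^k)$
  \EndFor
\end{algorithmic}
\end{algorithm}

We group the variables as
\[
  w=(p,r),\quad u=(x,\tau),\quad v=(\nu,\kappa),\quad \tilde u=(\tilde x,\tilde\tau),\quad \tilde v=(\tilde\nu,\tilde\kappa),
\]
and set $C\eqdef K\times\R_+$.
By Moreau's decomposition, $\tilde u\in C$, $\tilde v\in C^\oplus$ and $\ip{\tilde u}{\tilde v}=0$.
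The \emph{residual} is
\[
  d=(d_x,d_\tau)\eqdef\tilde u-u=\tilde v-v, \qquad D_k\eqdef\norm{d^k},
\]
and one iteration is the map $Tw\eqdef w+\alpha d$.
We rely on two known facts.

\begin{proposition}[{\cite[Thm.~14.4]{Roc70}}]\label{prop:FY}
  The bilinear form
  \[
    \Phi\big((x,\tau,\varphi),(\nu,\tau',\psi)\big)\eqdef\tau'\varphi+\tau\psi-\ip{x}{\nu}
  \]
  is nonnegative on the product of the closed convex cones $\mcf{E}\eqdef\epi\ft$ and $\mcf{E}'\eqdef\epi\fst$.
\end{proposition}

\begin{proposition}[{\cite[\S4.1]{Ban26}}]\label{prop:step}
  The point $(x,\nu,\tau,\kappa)=P_{\mcf{F}}(p,p,r,r)$ satisfies
  \begin{equation}\label{eqn:step}
    u+v=w,\qquad \ip{u}{v}=0,\qquad \ft(x,\tau)+\fst(\nu,\tau)\le-\kappa.
  \end{equation}
\end{proposition}

For each $k$ we can therefore choose $\varphi_k,\psi_k\in\R$ such that
\[
  (x^k,\tau^k,\varphi_k)\in\mcf{E},\qquad (\nu^k,\tau^k,\psi_k)\in\mcf{E}',\qquad \varphi_k+\psi_k=-\kappa^k.
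\]
The form $\Phi$ vanishes on this pair.
If $\tau^k>0$, this forces $\nu^k/\tau^k\in\partial f(x^k/\tau^k)$, $\varphi_k=\ft(x^k,\tau^k)$ and $\psi_k=\fst(\nu^k,\tau^k)$.

\begin{lemma}\label{lem:basic}
  The conditions \eqref{eqn:step} determine $(u,v)$ uniquely, and $u,v,\tilde u,\tilde v$ are nonexpansive functions of $w$.
  The map $T$ is averaged, and $Tw=w$ if and only if $u\in C$ and $v\in C^\oplus$.
  The iterates converge to a fixed point $w^\infty$, and for every $w^\star\in\Fix T$,
  \begin{gather}
    \norm{Tw-w^\star}^2\le\norm{w-w^\star}^2-\alpha(2-\alpha)\norm{d}^2,\qquad \ip{Tw}{w^\star}\ge\ip{w}{w^\star}, \label{eqn:fejer}\\
    \norm{d^{k+1}-d^k}^2\le\tfrac{\alpha}{2-\alpha}(D_k^2-D_{k+1}^2), \label{eqn:smooth}\\
    d_\tau^k=-\min(\tau^k,\kappa^k),\qquad r^{k+1}\ge(1-\alpha/2)\,r^k>0. \label{eqn:r}
  \end{gather}
\end{lemma}
\begin{proof}
  Let $(u,v)$ and $(u',v')$ satisfy the last two conditions in \eqref{eqn:step}.
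  Two applications of Proposition~\ref{prop:FY} give $\ip{u}{v'}+\ip{u'}{v}\le0$, that is, $\ip{u-u'}{v-v'}\ge0$.
  Hence $w\mapsto u$ is well defined by \eqref{eqn:step} and firmly nonexpansive, and $T$ is $\alpha/2$-averaged.
  The description of $\Fix T$ follows from Moreau's decomposition, and shows that $\Fix T$ is a cone containing $0$.
  Convergence, \eqref{eqn:smooth} and the first inequality in \eqref{eqn:fejer} are standard for averaged maps \cite[Prop.~4.35, Thm.~5.15]{BC17}.
  Replacing $w^\star$ by $tw^\star$ and letting $t\to\infty$ gives the second inequality.
  Finally, $\tilde\tau-\tau=\max(\tau-r,-\tau)$ and $r=\tau+\kappa$, which gives \eqref{eqn:r}.
\end{proof}

The limit is called \emph{conclusive} if $\tau^\infty>0$, or $(\rec f)(x^\infty)<0$, or $(\rec f^*)(\nu^\infty)<0$.
It then gives a primal-dual solution, or certifies that \eqref{eqn:D} or \eqref{eqn:P} is strongly infeasible, respectively.

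\section{Termination Criteria}\label{sec:criteria}

For a tolerance $\eps\in\left]0,1\right[$, define the compact sets
\[
  Z_\eps\eqdef\{z\mid \norm{z}\le1/\eps,\ f(z)\le1/\eps\},\qquad
  N_\eps\eqdef\{\mu\mid \norm{\mu}\le1/\eps,\ f^*(\mu)\le1/\eps\}.
\]
We say that iteration $k$ \emph{passes} if one of the following holds:
\begin{enumerate}[label=(T\arabic*)]
  \item $\tau^k>0$ and $D_k\le\eps\tau^k$;
  \item $\ip{z}{\tilde\nu^k}<0$ for all $z\in Z_\eps$;
  \item $\ip{\tilde x^k}{\mu}<0$ for all $\mu\in N_\eps$.
\end{enumerate}
Under (T1) we have $\tilde\tau^k>0$, so $\tilde\kappa^k=0$ and $|\kappa^k|\le D_k$.
The points $z=x^k/\tau^k$ and $\mu=\nu^k/\tau^k$ then satisfy
\begin{equation}\label{eqn:kkt}
  \mu\in\partial f(z),\quad \dist(z,K)\le\eps,\quad \dist(\mu,K^\oplus)\le\eps,\quad |f(z)+f^*(\mu)|\le\eps.
\end{equation}
Test (T2) certifies that \eqref{eqn:P} has no feasible point in $Z_\eps$, and (T3) that \eqref{eqn:D} has none in $N_\eps$.
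The algorithm \emph{terminates} if, for every $\eps$, some iteration passes.
If the limit is conclusive, then every sufficiently late iteration passes, because $Z_\eps$ and $N_\eps$ are compact.

\begin{lemma}\label{lem:nopass}
  If $\varphi_k<-(\tau^k+D_k)/\eps$, then (T3) holds, and if $\psi_k<-(\tau^k+D_k)/\eps$, then (T2) holds.
  At every iteration that does not pass,
  \begin{equation}\label{eqn:nopass}
    \tau^k+|\kappa^k|+|\varphi_k|+|\psi_k|+r^k\lesssim D_k,
  \end{equation}
  with a constant that depends only on $\eps$.
\end{lemma}
\begin{proof}
  For $\mu\in N_\eps$, Proposition~\ref{prop:FY} gives $\ip{\tilde x^k}{\mu}\le\varphi_k+(\tau^k+D_k)/\eps$.
  The argument for $\psi_k$ is the same.
  If the iteration does not pass, then $\tau^k\le D_k/\eps$, so $-\varphi_k\lesssim D_k$ and $-\psi_k\lesssim D_k$.
  Moreover, $\varphi_k+\psi_k=-\kappa^k\le D_k$ because $\tilde\kappa^k\ge0$.
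\end{proof}

\subsection{Quadratic cone programs}

A \emph{quadratic cone program (QCP)} over a cone $\mcf{K}$ is the case
\[
  f(x,z)=\tfrac12x^TPx+c^Tx+\iota_{Ax+z=b}(x,z),\qquad K=\R^n\times\mcf{K},
\]
where $P$ is positive semidefinite.
As shown in \cite[\S5]{Ban26}, Algorithm~\ref{alg:dra} then becomes \cite[Alg.~5.1]{OD21}, and this is the method we mean by SCS.

Our tests imply the customary ones.
Write $\tilde x^k$ as $(\tilde x,\tilde z)$ and $\tilde\nu^k$ as $(0,\tilde y)$.
Under (T1), the candidate $(\hat x,\hat z,\hat y)=(\tilde x,\tilde z,\tilde y)/\tilde\tau^k$ satisfies the cone constraints, has primal and dual residuals $O(\eps)$, and has duality gap $O(\eps(1+\hat x^TP\hat x))$.
Next, fix $R>0$ and let $\eps$ be small.
Then $Z_\eps$ contains $(x,b-Ax)$, and $N_\eps$ contains $(Px+A^Ty+c,y)$, whenever $\norm{x},\norm{y}\le R$.
Hence (T2) and (T3) imply, respectively,
\[
  R\,\norm{A^T\tilde y}<-b^T\tilde y
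  \qquad\text{and}\qquad
  R\,\big(\norm{P\tilde x}+\norm{A\tilde x+\tilde z}\big)<-c^T\tilde x.
\]

\section{Termination of the Algorithm}\label{sec:main}

\begin{theorem}\label{thm:main}
  Suppose that one of the following conditions holds:
  \begin{enumerate}[label=(\roman*)]
    \item $\ri(\dom f)\cap\ri K\ne\emptyset$;
    \item $\ri(\dom f^*)\cap\ri K^\oplus\ne\emptyset$;
    \item $f$ is PLQ and $K$ is polyhedral.
  \end{enumerate}
  Then, for every $\alpha\in\left]0,2\right[$, every initial point with $r^1>0$, and every $\eps$, infinitely many iterations of Algorithm~\ref{alg:dra} pass.
  Under (iii), the limit is conclusive.
\end{theorem}

For a QCP, (i) and (ii) are the primal and dual Slater conditions, and (iii) covers all linear and quadratic programs.
The theorem does not assume that a solution or an exact certificate exists.

The idea of the proof is as follows.
If the algorithm does not stop, then $r^k$ tends to zero, and we show that it does so geometrically.
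By \eqref{eqn:r}, it cannot do so faster than geometrically.
A generating function then produces a mode of the limiting dynamics that decays without rotating, and the orthogonality relations of the embedding forbid such a mode.

\subsection{Excluding a degenerate limit}\label{sec:main:core}

Set $\bar s\eqdef(x^\infty,0,0)$ and $\bar s'\eqdef(\nu^\infty,0,0)$.
We call the limit \emph{degenerate} if $\tau^\infty=\kappa^\infty=0$, $\bar s\in\mcf{E}$, $\bar s'\in\mcf{E}'$, and
\begin{equation}\label{eqn:attain}
  \ip{x^\infty}{\mu^\circ}=\ip{z^\circ}{\nu^\infty}=0\quad\text{for some } \mu^\circ\in\dom f^* \text{ and } z^\circ\in\dom f.
\end{equation}
For such a limit, define the closed convex cones
\begin{align*}
  \mcf{S}_1&\eqdef\cl\big(\{s\in\mcf{E}\mid\Phi(s,\bar s')=0\}+\R\bar s\big), &
  \mcf{S}_3&\eqdef\cl\big((K\cap\{\nu^\infty\}^\perp)+\R x^\infty\big),\\
  \mcf{S}_2&\eqdef\cl\big(\{s'\in\mcf{E}'\mid\Phi(\bar s,s')=0\}+\R\bar s'\big), &
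  \mcf{S}_4&\eqdef\cl\big((K^\oplus\cap\{x^\infty\}^\perp)+\R\nu^\infty\big).
\end{align*}
Since $\ip{x^\infty}{\nu^\infty}=0$, the form $\Phi$ is nonnegative on $\mcf{S}_1\times\mcf{S}_2$, and the inner product is nonnegative on $\mcf{S}_3\times\mcf{S}_4$.
Let $\mcf{S}\eqdef\mcf{S}_1\times\mcf{S}_2\times\mcf{S}_3\times\mcf{S}_4\times\R_+^2$, and let $\pi$ be the projection onto the orthogonal complement of the lineality space $\mcf{S}\cap(-\mcf{S})$.
We collect the deviations from the limit in the vector
\[
  \xi^k\eqdef\big((x^k-x^\infty,\tau^k,\varphi_k),\ (\nu^k-\nu^\infty,\tau^k,\psi_k),\ \tilde x^k-x^\infty,\ \tilde\nu^k-\nu^\infty,\ \tilde\tau^k,\ \tilde\kappa^k\big).
\]
For a general vector $\xi=((x,\tau,\varphi),(\nu,\tau',\psi),\tilde x,\tilde\nu,\tilde\tau,\tilde\kappa)$, we define $u,v,\tilde u,\tilde v$ as before with $\kappa=-\varphi-\psi$, and we set
\[
  w=u+v,\qquad d=\tilde u-u,\qquad B\xi\eqdef(\tau-\tau',\ \tilde u-u-\tilde v+v).
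\]
These are linear functions of $\xi$.
The iterates satisfy
\begin{equation}\label{eqn:recurrence}
  B\xi^{k+1}=0,\qquad w(\xi^{k+1})=w(\xi^k)+\alpha\,d(\xi^k).
\end{equation}

\begin{proposition}\label{prop:core}
  If the limit is degenerate, then the following cannot both hold:
  \begin{enumerate}[label=(\alph*)]
    \item $\xi^k\to0$ at a geometric rate;
    \item for every $\delta>0$, $\dist(\xi^k,\mcf{S})\le\delta\norm{\pi\xi^k}$ for all large $k$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Suppose that both hold, and let $\rho$ be the radius of convergence of $\sum_k\norm{\pi\xi^k}\zeta^k$.
  By (a), $\rho>1$.
  The coordinates $\tau,\tilde\tau,\tilde\kappa$ are nonnegative on $\mcf{S}$ and so vanish on its lineality space.
  Hence $r^k=2\tau^k-\tilde\tau^k+\tilde\kappa^k\lesssim\norm{\pi\xi^k}$, and \eqref{eqn:r} gives $\rho\le(1-\alpha/2)^{-1}$.
  Lemma~\ref{lem:pringsheim}, applied to the recurrence \eqref{eqn:recurrence}, gives a nonzero $\xi\in\mcf{S}$ with
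  \[
    B\xi=0,\qquad d=-\beta w,\qquad \beta\eqdef(1-1/\rho)/\alpha\in\left]0,1/2\right].
  \]
  The sign properties of $\mcf{S}$ give $\ip{u}{v}\le0\le\ip{\tilde u}{\tilde v}$.
  On the other hand,
  \[
    \ip{\tilde u}{\tilde v}=\ip{u+d}{v+d}=\ip{u}{v}-\beta(1-\beta)\norm{w}^2.
  \]
  Thus $w=d=0$ and $\ip{u}{v}=0$, so $u=v=\tilde u=\tilde v=0$.
  By \eqref{eqn:attain}, the point $(\mu^\circ,1,f^*(\mu^\circ))$ lies in $\mcf{S}_2$, and pairing it with $(0,0,\varphi)\in\mcf{S}_1$ gives $\varphi\ge0$.
  Likewise $\psi\ge0$.
  Since $\varphi+\psi=0$, we obtain $\xi=0$, a contradiction.
\end{proof}

\subsection{Strictly feasible problems}\label{sec:main:slater}

Exchanging $(f,K,x)$ with $(f^*,K^\oplus,\nu)$ leaves the algorithm and the tests unchanged, so it suffices to treat (i).

\paragraph{A bound on the multipliers.}
Let $Y\eqdef\spn(\dom f-K)$, which contains $\dom f$ and $K$.
Adding a vector of $Y^\perp$ to $p^1$ adds the same vector to every $p^k,\nu^k,\tilde\nu^k$ and affects neither the other variables nor the tests.
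We may thus assume that $p^1\in Y$, and then $\nu^k\in Y$ for all $k$.
By (i), there are finitely many $z_i\in\dom f$ and $z_i'\in K$ such that the convex hull of the points $z_i-z_i'$ is a neighborhood of $0$ in $Y$.
Since
\[
  \ip{z_i-z_i'}{\nu^k}\le\psi_k+\tau^kf(z_i)+\norm{z_i'}D_k,
\]
it follows that
\begin{equation}\label{eqn:nu}
  \norm{\nu^k}\lesssim\max(\psi_k,0)+\tau^k+D_k.
\end{equation}

Now suppose that, for some $\eps$, only finitely many iterations pass.
For large $k$, \eqref{eqn:nopass} and \eqref{eqn:nu} give
\begin{equation}\label{eqn:small}
  \tau^k+|\kappa^k|+|\varphi_k|+|\psi_k|+r^k+\norm{\nu^k}+\norm{\tilde\nu^k}\lesssim D_k.
\end{equation}
In particular $D_k>0$.
Since $D_k\to0$, we have $\tau^\infty=\kappa^\infty=0$, $\nu^\infty=0$ and $\bar s\in\mcf{E}$.
As (T3) fails, there are $\mu^k\in N_\eps$ with $\ip{\tilde x^k}{\mu^k}\ge0$.
A cluster point $\mu^\circ\in N_\eps$ satisfies $\ip{x^\infty}{\mu^\circ}\ge0$, and equality holds because $\bar s\in\mcf{E}$.
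The limit is therefore degenerate.
It remains to verify (a) and (b) of Proposition~\ref{prop:core}.

\paragraph{Geometric decay.}
Fix an integer $N\ge1$.
By \eqref{eqn:smooth}, there is $\theta\in\left[1/2,1\right[$ such that $D_{k+2N}\ge\theta D_k$ implies $\norm{d^i-d^j}\le D_k/N$ for all $i,j\in[k,k+2N]$.
Suppose that $D_{k+2N}\ge\theta D_k$ for some $k$ beyond which \eqref{eqn:small} holds, and put $m=k+N$ and $D=D_k$.
In the following estimates the constants do not depend on $N$ or $k$.
We have
\[
  w^{m\pm N}-w^m=\pm\alpha Nd^m+O(D).
\]
By \eqref{eqn:small}, the last coordinate gives $|d_\tau^m|\lesssim D/N$.
Since $x=p-\nu$ and $\tilde x=x+d_x$, the other coordinates give
\begin{equation}\label{eqn:drift}
  x^{m\pm N}-x^m=\pm\alpha Nd_x^m+O(D),\qquad \tilde x^{m\pm N}-\tilde x^m=\pm\alpha Nd_x^m+O(D).
\end{equation}
For $i=m\pm N$, Proposition~\ref{prop:FY} and complementarity give
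\[
  \ip{x^i-x^m}{\nu^m}\le\tau^m\varphi_i+\tau^i\psi_m+\tau^m\kappa^m\lesssim D^2,\qquad \ip{\tilde x^i-\tilde x^m}{\tilde\nu^m}\ge0.
\]
Inserting \eqref{eqn:drift} with both signs shows that $\ip{d_x^m}{\nu^m}$ and $\ip{d_x^m}{\tilde\nu^m}$ are $O(D^2/N)$.
Their difference is $\norm{d_x^m}^2$.
Hence $D^2/4\le D_m^2\lesssim D^2/N$, which is false if $N$ is large enough.

For such an $N$ we conclude that $D_{k+2N}<\theta D_k$ for all large $k$.
Thus $D_k$ and $\norm{w^k-w^\infty}$ decay geometrically, and so does $\xi^k$ by Lemma~\ref{lem:basic} and \eqref{eqn:small}.
This proves (a).

\paragraph{Distance to the limiting cone.}
Since $\nu^\infty=0$, the first and third blocks of $\xi^k$ lie in $\mcf{S}_1$ and $\mcf{S}_3$, and the last two entries are nonnegative.
The cone $\mcf{S}_2=\{s'\in\mcf{E}'\mid\Phi(\bar s,s')=0\}$ has the same lineality space as $\mcf{E}'$, and $\Phi(s,\cdot)$ vanishes on this space for every $s\in\mcf{E}$.
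Let $s'_k\in\mcf{E}'$ be the component of $(\nu^k,\tau^k,\psi_k)$ orthogonal to this space.
Then $\Phi((x^k,\tau^k,\varphi_k),s'_k)=0$, and $(x^k,\tau^k,\varphi_k)\to\bar s$.
Every cluster point of the nonzero terms $s'_k/\norm{s'_k}$ thus lies in $\mcf{S}_2$, which means that
\[
  \dist\big((\nu^k,\tau^k,\psi_k),\mcf{S}_2\big)=\dist(s'_k,\mcf{S}_2)=o(\norm{s'_k}).
\]
The same argument applies to $\tilde\nu^k$ and $\mcf{S}_4$, using $\ip{\tilde x^k}{\tilde\nu^k}=0$.
This proves (b).
We have contradicted Proposition~\ref{prop:core}, so Theorem~\ref{thm:main} holds under (i) and (ii).

\subsection{Piecewise linear-quadratic problems}\label{sec:main:plq}

Assume (iii), and suppose that the limit is not conclusive.
Then $\tau^\infty=0$, and the numbers $(\rec f)(x^\infty)$, $(\rec f^*)(\nu^\infty)$ and $\kappa^\infty$ are nonnegative.
By \eqref{eqn:step} they all vanish.
The support function of a polyhedron is attained wherever it is finite, so \eqref{eqn:attain} holds and the limit is degenerate.

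\paragraph{Distance to the limiting cone.}
We claim that $\xi^k\in\mcf{S}$ for large $k$.
It suffices to show that, for large $k$,
\begin{equation}\label{eqn:ident}
  \ip{x^\infty}{\nu^k}=\ip{x^k}{\nu^\infty}=0,\qquad \ip{x^\infty}{\tilde\nu^k}=\ip{\tilde x^k}{\nu^\infty}=0.
\end{equation}
If $G$ is a polyhedral cone and $g^k\to g$ in $G$, then $G^\ominus\cap\{g^k\}^\perp\subseteq\{g\}^\perp$ for large $k$, as one sees by testing the finitely many generators of $G^\ominus$.
Applying this to $K$ and $K^\oplus$ gives the second pair of identities.
Applying it to the polyhedral cones $\dom(\rec f)$ and $\dom(\rec f^*)$, each of which lies in the polar of the other, gives the first pair at the iterations with $\tau^k=0$.

If $\tau^k>0$, then $(x^k,\nu^k)/\tau^k$ lies in one of the finitely many polyhedra that make up the graph of $\partial f$.
A polyhedron that occurs for infinitely many $k$ has $(x^\infty,\nu^\infty)$ as a recession direction.
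Each of its points $(z,\mu)$ therefore satisfies, for all $t\ge0$,
\[
  f(z+tx^\infty)+f^*(\mu+t\nu^\infty)=\ip{z}{\mu}+t\big(\ip{x^\infty}{\mu}+\ip{z}{\nu^\infty}\big).
\]
Dividing by $t$ and letting $t\to\infty$ gives $\ip{x^\infty}{\mu}+\ip{z}{\nu^\infty}=0$.
Both terms are nonpositive, so both vanish.
This proves \eqref{eqn:ident}, and hence (b).

\paragraph{Geometric decay.}
Put $E_k\eqdef\norm{w^k-w^\infty}$, which is positive since $r^k>0=r^\infty$.
We have $\varphi_k\ge\ip{x^k-x^\infty}{\mu^\circ}-\tau^kf^*(\mu^\circ)$, so $-\varphi_k\lesssim E_k$.
The same bound holds for $-\psi_k$, and $\varphi_k+\psi_k=-\kappa^k$, so $\norm{\xi^k}\lesssim E_k$.

Suppose that $D_k/E_k\to0$ along a subsequence.
Along a further subsequence, $\xi^k/E_k$ converges to some $\hat\xi\in\mcf{S}$ with $B\hat\xi=0$, $\hat d=0$ and $\norm{\hat w}=1$.
For all large $k$, the sign properties of $\mcf{S}$ give
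\[
  \ip{\hat u}{v(\xi^k)}+\ip{u(\xi^k)}{\hat v}\le0\le\ip{\hat u}{\tilde v(\xi^k)}+\ip{\tilde u(\xi^k)}{\hat v}.
\]
Subtracting yields $\ip{\hat w}{d^k}\ge0$.
The sequence $\ip{\hat w}{w^k-w^\infty}$ is thus eventually nondecreasing with limit $0$, and hence eventually nonpositive.
But its ratio to $E_k$ tends to $1$ along the subsequence.
This contradiction shows that $E_k\lesssim D_k$, and (a) follows from \eqref{eqn:fejer}.
We have again contradicted Proposition~\ref{prop:core}, and the proof of Theorem~\ref{thm:main} is complete.

\subsection{Convergence to the optimal value}

\begin{corollary}\label{cor:value}
  Suppose that (i) or (ii) holds and that $\valP$ is finite.
  Then, along a subsequence, $z^k\eqdef x^k/\tau^k$ is defined, $\dist(z^k,K)\to0$, and $f(z^k)\to\valP$.
\end{corollary}
\begin{proof}
  Assume (i).
  By Fenchel's duality theorem \cite[Thm.~31.1]{Roc70}, \eqref{eqn:D} has a solution $\mu^\star$ with value $\valP$.
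  Both problems are feasible, so (T2) and (T3) never hold when $\eps$ is small.
  By Theorem~\ref{thm:main}, $D_k/\tau^k\to0$ along a subsequence, to which we restrict ourselves.
  Put $\mu^k\eqdef\nu^k/\tau^k$.
  By \eqref{eqn:kkt},
  \[
    -f^*(\mu^k)+o(1)=f(z^k)\ge\ip{z^k}{\mu^\star}-f^*(\mu^\star)\ge\valP-o(1).
  \]
  Taking $p^1\in Y$ as before, \eqref{eqn:nu} shows that $\mu^k$ is bounded.
  Its cluster points lie in $K^\oplus$, so $\limsup(-f^*(\mu^k))\le\valP$.
  Hence $f(z^k)$ and $-f^*(\mu^k)$ both tend to $\valP$.
  Case (ii) follows by symmetry.
\end{proof}

\section{Non-Termination over Curved Cones}\label{sec:fail}

We call a closed convex cone $\mcf{Q}$ \emph{curved} if, near some point $\bar z$, its relative boundary is a $C^2$ hypersurface of $\spn\mcf{Q}$ with nonzero second fundamental form at $\bar z$.
Examples are the second-order cones of dimension at least three, the semidefinite cones of order at least two, and the exponential and power cones.
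The iterates below stay in $\spn\mcf{Q}$, so we assume that $\mcf{Q}$ has nonempty interior.
We also take $\norm{\bar z}=1$.

At boundary points $z$ near $\bar z$, the inward unit normal is
\begin{equation}\label{eqn:normal}
  y(z)=\bar y-W(z-\bar z)+o(\norm{z-\bar z}),
\end{equation}
where $W\ne0$ is symmetric and positive semidefinite with $W\bar y=0$.
Let $h$ be a unit eigenvector of $W$ with eigenvalue $\lambda>0$.
Then $h\perp\bar y$, and
\begin{equation}\label{eqn:face}
  \mcf{Q}^\oplus\cap\{\bar z\}^\perp=\R_+\bar y,\qquad
  \mcf{Q}\cap\{\bar y\}^\perp\subseteq\{h\}^\perp,\qquad
  \ip{P_{\mcf{Q}}h}{\bar y}>0.
\end{equation}
The first relation is uniqueness of the normal at $\bar z$.
For the second, the normal is constant on the segment from $\bar z$ to any $z\in\mcf{Q}\cap\{\bar y\}^\perp$, so $\ip{z-\bar z}{h}=0$, and the choice $z=0$ gives $h\perp\bar z$.
For the third, $h$ is tangent to $\mcf{Q}$ at $\bar z$, so $h\notin\mcf{Q}^\ominus$ and $\ip{P_{\mcf{Q}}h}{h}>0$; now apply the second relation.

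Let $\vartheta\eqdef1/20$ and $\eta\ge0$, and abbreviate $t=x_1+\vartheta(x_2-2)$.
Consider the problem
\begin{equation}\label{eqn:example}
  \begin{array}{ll}
    \text{find} & (x_1,x_2)\in\R^2\\
    \text{subject to} & z_0\eqdef\vartheta t+x_2-2\ge0\\
    & z\eqdef t\bar z+\eta(x_2+1)h\in\mcf{Q}.
  \end{array}
\end{equation}
This is a QCP over $\R_+\times\mcf{Q}$ with $P=0$ and $c=0$.
The point $(61,-1)$ and the zero multiplier form a primal-dual solution.
For the three-dimensional second-order cone, the last constraint is $\sqrt{t^2/2+\eta^2(x_2+1)^2}\le t/\sqrt2$.

\begin{theorem}\label{thm:fail}
  Let $\mcf{Q}$ be curved and $\alpha\in\left]0,2\right[$.
  For every sufficiently small $\eta>0$, SCS applied to \eqref{eqn:example} from its default initial point has a limit with $\tau^\infty=\kappa^\infty=0$, and there is an $\eps>0$ for which no iteration passes.
  Moreover, at all sufficiently late iterations with $\tilde\tau^k>0$, the dual residual $\norm{A^T\hat y}$ of the candidate solution is bounded below by a positive constant.
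\end{theorem}

Since $P=0$ and $c=0$, the last statement also rules out termination under the usual relative tests, once their tolerances are small.

\subsection{The iteration in homogeneous coordinates}

We order the coordinates as $(x_1,x_2,z_0,z,\tau)$, so that $C=\R^2\times\R_+\times\mcf{Q}\times\R_+$.
Define
\[
  e_1\eqdef(1,0,\vartheta,\bar z,0),\qquad e_2\eqdef(-\vartheta,1,1,\eta h,0),\qquad e_3\eqdef(2\vartheta,0,-2,\eta h,1).
\]
Here $f$ is the indicator function of an affine set, whose homogenization is the cone
\[
  H_\eta\eqdef\{te_1+se_2+\tau e_3\mid t,s\in\R,\ \tau\ge0\}.
\]
The conditions \eqref{eqn:step} say that $u=P_{H_\eta}w$ and $v=P_{H_\eta^\ominus}w$.
We write $(t,s,\tau)$ for the coefficients of $u$, and note that $s$ is its $x_2$-coordinate.
We also write $\tilde v=(0,0,\tilde y_0,\tilde y,\tilde\kappa)$, $\mathbf{y}\eqdef(0,0,0,\bar y,0)$ and $\mathbf{h}\eqdef(0,0,0,h,0)$.
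The iteration map is $T_\eta$, and the initial point is $e\eqdef(0,0,0,0,1)$.

The vector $e_1$ is orthogonal to $e_2$ and $e_3$, so $t=\ip{w}{e_1}/\norm{e_1}^2$ for every $\eta$.
The vector
\[
  \omega\eqdef e_3-e_2=(3\vartheta,-1,-3,0,1)
\]
does not depend on $\eta$ either.
With $\gamma\eqdef1+\vartheta^2$, we have
\begin{equation}\label{eqn:omega}
  \ip{te_1+se_2+\tau e_3}{\omega}=-(1+3\gamma)s+(1+6\gamma)\tau.
\end{equation}
Pairing a vector of $H_\eta^\ominus\cap C^\oplus$ with $e_1$ and $e_3$, and using \eqref{eqn:face}, shows that it is a nonnegative multiple of $\mathbf{y}$.
Hence
\[
  \Fix T_\eta=(H_\eta\cap C)+\R_+\mathbf{y}.
\]
In particular, $0$, $e_1$ and $\mathbf{y}$ are fixed points.
By \eqref{eqn:fejer}, along every orbit $\norm{w}$ is nonincreasing, while $t$ and $\ip{w}{\mathbf{y}}$ are nondecreasing.

For $\eta>0$, the points of $H_\eta\cap C$ have $s=-\tau$ by \eqref{eqn:face}.
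So $\ip{w}{\omega}>0$ at every fixed point with $\tau>0$.
We will show that the orbit of $e$ enters the half-space $\ip{w}{\omega}<0$ and never leaves it.

\subsection{The unperturbed problem}

Let $\eta=0$, and let $\hat w$ be the limit of the orbit of $e$, with coefficients $(\hat t,\hat s,\hat\tau)$.
We claim that
\begin{equation}\label{eqn:launch}
  \ip{\hat w}{\omega}<0,\qquad \hat t>0.
\end{equation}
Put $m\eqdef\hat s-2\hat\tau$.
Feasibility and $\norm{\hat w}\le1$ give $m\ge-\vartheta\hat t\ge-\vartheta$.
Applying \eqref{eqn:fejer} to the fixed point $2e_2+e_3=(0,2,0,0,1)$ gives $2\hat s+\hat\tau\ge1$.
By \eqref{eqn:omega},
\[
  \ip{\hat w}{\omega}=-\tfrac15(2\hat s+\hat\tau)-(\tfrac35+3\gamma)m\le-\tfrac15+(\tfrac35+3\gamma)\vartheta<0.
\]
Next, $5\hat s=2(2\hat s+\hat\tau)+m\ge2-\vartheta$.
Applying \eqref{eqn:fejer} to the fixed point $e_1-\vartheta e_2$ gives
\[
  \hat t\,\norm{e_1}^2\ge\vartheta\ip{\hat w}{e_2}=\vartheta(\hat s+\gamma m)>0.
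\]
This proves \eqref{eqn:launch}.

\subsection{An invariant region}

The set $\Omega\eqdef\{w\mid\norm{w}\le1,\ t\ge\hat t/2\}$ is invariant under every $T_\eta$.
Let $\Pi$ be the plane spanned by $e_2$ and $e_3$ at $\eta=0$, and define
\[
  F(w)\eqdef\dist(w,\Fix T_0),\qquad S(w)\eqdef\norm{P_\Pi w}.
\]
These measure the fast and the slow parts of the state.
Until the end of the proof, the implicit constants depend only on $\mcf{Q}$, $\bar z$, $h$ and $\alpha$, unless we say otherwise.

\begin{lemma}\label{lem:fastslow}
  There is $\rho_0<1$ such that, for all $w\in\Omega$ and $\eta\in[0,1]$,
  \[
    F(T_0w)\le\rho_0F(w),\qquad
    \norm{T_\eta w-T_0w}\lesssim\norm{P_{H_\eta}w-P_{H_0}w}\lesssim\eta\,(F(w)+S(w)).
  \]
\end{lemma}
\begin{proof}
  Take one step with $\eta=0$, and put $D=\norm{d}$.
  The $z_0$-coordinate of $u$ is at least $-D$, so $u+De_2\in H_0\cap C$.
  Since $\ip{v}{e_2}=0$ and $\ip{v}{e_3}\le0$, we have $\tilde y_0=\ip{\tilde v}{e_2}\lesssim D$ and $\tilde\kappa=\ip{\tilde v}{e_3}+2\tilde y_0\lesssim D$.
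  The vector $\tilde y$ has norm at most $1$ and is an inward normal to $\mcf{Q}$ at the point $\tilde z/t$, which is within $2D/\hat t$ of $\bar z$.
  Hence $\dist(\tilde y,\R_+\bar y)\lesssim D$; this follows from \eqref{eqn:normal} if $D$ is small and is trivial otherwise.
  Altogether $F(w)\lesssim D$, and \eqref{eqn:fejer} gives the first claim.

  The cone $H_\eta$ is the orthogonal sum of the line $\R e_1$ and a half-plane in $\Pi+\R\mathbf{h}$.
  The half-plane is obtained from its position at $\eta=0$ by an orthogonal map of $\Pi+\R\mathbf{h}$ that is within $O(\eta)$ of the identity.
  The component of $w$ in this subspace has norm at most $S(w)+F(w)$, because $\Fix T_0$ is orthogonal to $\mathbf{h}$.
  This gives the second claim.
\end{proof}

\begin{lemma}\label{lem:trap}
  For every sufficiently small $\theta>0$, and every $\eta>0$ that is sufficiently small depending on $\theta$, the set
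  \[
    \mcf{U}\eqdef\{w\in\Omega\mid F(w)\le\theta S(w),\ \ip{w}{\omega}<0\}
  \]
  is invariant under $T_\eta$, and the orbit of $e$ enters it.
  For $w\in\mcf{U}$ we have $S(w)>0$ and
  \begin{equation}\label{eqn:inU}
    \norm{T_\eta w-w}\le3\theta S(w),\qquad |s|+\tau\lesssim S(w)\lesssim s.
  \end{equation}
\end{lemma}
\begin{proof}
  Let $w\in\mcf{U}$ and write $S=S(w)$, which is positive because $\omega\in\Pi$.
  Since $T_0$ is nonexpansive, $\norm{T_0w-w}\le2F(w)\le2\theta S$.
  Take $3\theta<1-\rho_0$.
  For small $\eta\le\theta$, Lemma~\ref{lem:fastslow} gives the first bound in \eqref{eqn:inU}, and
  \[
    F(T_\eta w)\le(\rho_0\theta+O(\eta))S\le\theta(1-3\theta)S\le\theta S(T_\eta w).
  \]

  Let $w'$ be the point of $\Fix T_0$ nearest to $w$.
  By Lemma~\ref{lem:fastslow}, the coefficients $s,\tau$ of $P_{H_\eta}w$ are within $O(\theta S)$ of those of $P_{H_0}w'$.
  For small $\theta$ it follows that $|s|+\tau$ and $S$ are comparable, and that
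  \begin{equation}\label{eqn:omega2}
    \ip{w}{\omega}=-(1+3\gamma)s+(1+6\gamma)\tau+O(\theta S).
  \end{equation}
  The left-hand side is negative, so $s\ge\tau-O(\theta S)$, and hence $S\lesssim s$.

  It remains to show that $\ip{T_\eta w}{\omega}<0$.
  If $\tau>0$ and $\tilde\tau>0$, then $v$ is orthogonal to $H_\eta$ and $\tilde\kappa=0$, so
  \[
    \ip{T_\eta w-w}{\omega}=\alpha\ip{\tilde v-v}{\omega}=-3\alpha\tilde y_0\le0.
  \]
  Otherwise $\tau\le\norm{d}\lesssim\theta S$.
  Then \eqref{eqn:omega2} gives $S\lesssim-\ip{w}{\omega}$, while one step changes $\ip{w}{\omega}$ by $O(\theta S)$.
  For small $\theta$ the sign is preserved, and $\mcf{U}$ is invariant.

  By \eqref{eqn:launch} and $F(\hat w)=0$, some iterate of $e$ under $T_0$ satisfies $t>\hat t/2$, $F<\theta S$ and $\ip{w}{\omega}<0$.
  By continuity, so does the same iterate under $T_\eta$ when $\eta$ is small.
\end{proof}

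\subsection{The limit and the residual}

Fix $\theta$ and $\eta$ as in Lemma~\ref{lem:trap}, and write $S_k=S(w^k)$.
The limit satisfies $s^\infty=-\tau^\infty\le0$, so \eqref{eqn:inU} forces $S_k\to0$ and $s^\infty=\tau^\infty=0$.
Thus
\[
  w^\infty=t^\infty e_1+y^\infty\mathbf{y},\qquad t^\infty\ge\hat t/2,\qquad 0\le y^\infty\le1,
\]
and $\tau^\infty=\kappa^\infty=0$.

We next check that $y^\infty>0$.
At the first iteration $t=0$, and $\tau>0$ because $e\notin H_\eta^\ominus$.
The equation $\ip{u}{e_2}=\ip{e}{e_2}=0$ reads $(1+\gamma+\eta^2)s=(2\gamma-\eta^2)\tau$, so $s>0$.
Hence $\tilde z^1=2\eta(s+\tau)P_{\mcf{Q}}h$, and \eqref{eqn:face} gives
$y^\infty\ge\ip{w^2}{\mathbf{y}}=\alpha\ip{\tilde z^1}{\bar y}>0$.

For large $k$, the linear inequality in \eqref{eqn:example} is inactive, so $\tilde y_0^k=0$.
Also $\tilde y^k\to y^\infty\bar y\ne0$ and $\tilde z^k=t^k\bar z+O(S_k)$.
Put
\[
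  \chi_k\eqdef\ip{u^k}{\mathbf{h}}=\eta(s^k+\tau^k),\qquad \delta_k\eqdef\ip{d^k}{\mathbf{h}},\qquad \lambda_\infty\eqdef\lambda y^\infty/t^\infty\in\left]0,2\lambda/\hat t\,\right].
\]
As $k\to\infty$, the expansion \eqref{eqn:normal} gives
\begin{equation}\label{eqn:yh}
  \ip{\tilde y^k}{h}=-\lambda_\infty(\chi_k+\delta_k)+o(S_k).
\end{equation}
Pairing the identity $\tilde u-\tilde v=2u-w$ with $\mathbf{h}$ now yields
\[
  (1+\lambda_\infty)\delta_k=(1-\lambda_\infty)\chi_k-\ip{w^k}{\mathbf{h}}+o(S_k).
\]
We subtract this equation at two consecutive iterations.
By \eqref{eqn:inU}, $|\chi_{k+1}-\chi_k|\lesssim\eta\theta S_k$, and so
\[
  |\delta_{k+1}|\le\Big|1-\frac{\alpha}{1+\lambda_\infty}\Big|\,|\delta_k|+O(\eta\theta S_k)+o(S_k).
\]
The factor in front of $|\delta_k|$ is at most a constant smaller than $1$ that does not depend on $\theta$ or $\eta$.
Since $S_{k+1}\ge(1-3\theta)S_k$, for small $\theta$ we obtain $\limsup|\delta_k|/S_k\lesssim\eta\theta$.
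On the other hand, $\eta S_k\lesssim\chi_k$ by \eqref{eqn:inU}.
Hence, if $\theta$ was chosen small enough, \eqref{eqn:yh} gives a constant $c_\eta>0$ such that, for large $k$,
\[
  |\ip{\tilde v^k}{e_2}|=\eta\,|\ip{\tilde y^k}{h}|\ge c_\eta S_k.
\]

By \eqref{eqn:inU}, $\tau^k+\tilde\tau^k\lesssim S_k$.
Up to sign, $\ip{\tilde v^k}{e_2}$ is the inner product of $A^T(\tilde y_0^k,\tilde y^k)$ with $(-\vartheta,1)$, which proves the last statement of the theorem.
It also equals $\ip{d^k}{e_2}$, because $v^k\perp e_2$.
Therefore $\tau^k/D_k$ is bounded for large $k$.
No iterate is a fixed point, since $r^k>0=r^\infty$, so $D_k>0$ for all $k$.
Hence $D_k>\eps\tau^k$ for all $k$ once $\eps$ is small.
Tests (T2) and (T3) cannot hold for small $\eps$, since the problem is primal and dual feasible.
This completes the proof of Theorem~\ref{thm:fail}.

\subsection{Consequences}

\begin{corollary}\label{cor:iff}
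  Let $\mcf{Q}$ be a nonempty closed convex semialgebraic cone and $\alpha\in\left]0,2\right[$.
  SCS terminates from its default initial point on every QCP over $\R_+\times\mcf{Q}$ if and only if $\mcf{Q}$ is polyhedral.
\end{corollary}
\begin{proof}
  By Theorems~\ref{thm:main} and~\ref{thm:fail}, it suffices to show that $\mcf{Q}$ is polyhedral if it is not curved.
  We work in $\spn\mcf{Q}$.
  The boundary of $\mcf{Q}$ is a finite union of connected smooth manifolds \cite[Prop.~2.9.10]{BCR98}.
  Those of codimension one are open in the boundary, and their union is dense in it.
  If $\mcf{Q}$ is not curved, each of them lies in a supporting hyperplane.
  The corresponding half-spaces define a polyhedron that contains $\mcf{Q}$ and whose interior does not meet the boundary of $\mcf{Q}$.
  This polyhedron equals $\mcf{Q}$.
\end{proof}

The failure also affects problems on which the algorithm does terminate.

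\begin{corollary}\label{cor:nobound}
  Let $\mcf{Q}$ be curved and $\alpha\in\left]0,2\right[$.
  There are a tolerance $\eps$ and a family of strictly feasible QCPs over $\R_+\times\mcf{Q}$, with fixed dimensions, bounded data and bounded primal-dual solutions, on which the index of the first passing iteration is unbounded.
\end{corollary}
\begin{proof}
  Take $\eta$ as in Theorem~\ref{thm:fail}, and add $\delta z'$ to $z$ in \eqref{eqn:example}, where $z'\in\ri\mcf{Q}$ and $\delta\in\left]0,1\right]$.
  The point $(61,-1)$ is strictly feasible, and it forms a solution with the zero multiplier.
  For a small $\eps$ independent of $\delta$, (T2) and (T3) never hold.
  Each iterate is continuous in $\delta$, so any finite number of the inequalities $D_k>\eps\tau^k$ persist as $\delta\downarrow0$.
\end{proof}

\section{A Safeguarded Algorithm}\label{sec:safe}

We now append to each iteration of Algorithm~\ref{alg:dra} the step
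\begin{equation}\label{eqn:safeguard}
  r^{k+1}\gets\max(r^{k+1},1).
\end{equation}

\begin{theorem}\label{thm:safe}
  Run the safeguarded algorithm from the default initial point, and let $\eps\in\left]0,1\right[$.
  \begin{enumerate}[label=(\roman*)]
    \item If $\valP=\valD$, with infinite values allowed, then infinitely many iterations pass.
    \item Let $R$ be the norm of $x^\star+\nu^\star$ for a primal-dual solution $(x^\star,\nu^\star)$ with zero gap, or the norm of an $x\in K$ with $(\rec f)(x)\le-1$, or the norm of a $\nu\in K^\oplus$ with $(\rec f^*)(\nu)\le-1$.
    Then some iteration $k\le1+36R^2/(\alpha(2-\alpha)\eps^2)$ passes.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i) The new iteration is the composition of $T$ with a projection, so it is averaged.
  For any orbit of an averaged map, $\lim\norm{w^{k+1}-w^k}=\lim\norm{w^k}/k$ \cite{BBR78}.
  Here $T$ does not increase the norm, and by \eqref{eqn:r} the safeguard increases the squared norm by at most $1$.
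  Hence $\norm{w^k}^2\le k$ and $w^{k+1}-w^k\to0$.
  In particular, $d_x^k\to0$ and $\limsup d_\tau^k\le0$.

  Suppose that only finitely many iterations pass.
  Since $r^k\ge1$, \eqref{eqn:nopass} bounds $D_k$ away from zero.
  So there is $c_0>0$ such that $\min(\tau^k,\kappa^k)=-d_\tau^k\ge c_0$ for large $k$.
  As $r^{k+1}-r^k\to0$, the safeguard is then always active, and $r^k=1$ for large $k$.
  Thus $\tau^k,\kappa^k\in[c_0,1]$ and $D_k$ is bounded.
  By \eqref{eqn:nopass}, so are $\varphi_k/\tau^k$ and $\psi_k/\tau^k$.

  For every $\mu\in K^\oplus\cap\dom f^*$, we have $\varphi_k\ge-\tau^kf^*(\mu)-\norm{d_x^k}\norm{\mu}$.
  Together with the symmetric inequality, this gives
  \[
    \valD\le\liminf\varphi_k/\tau^k<+\infty,\qquad \valP\ge\limsup(-\psi_k/\tau^k)>-\infty.
  \]
  The common value is therefore finite.
  But $(\varphi_k+\psi_k)/\tau^k=-\kappa^k/\tau^k\le-c_0$, so $\valD\le\valP-c_0$, a contradiction.

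  (ii) In each of the three cases, Lemma~\ref{lem:basic} gives a fixed point $w^\star=(p^\star,1)$ of $T$ with $\norm{p^\star}=R$.
  The safeguard does not increase the distance to $w^\star$, so \eqref{eqn:fejer} gives $\alpha(2-\alpha)\sum_kD_k^2\le R^2$.
  Hence $D_k\le\eps/6$ for some $k$ in the stated range.
  Recall that $\tau^k+\kappa^k\ge1$ and $\tilde\tau^k\tilde\kappa^k=0$.
  If $\tilde\kappa^k=0$, then $\tau^k\ge5/6$ and (T1) holds.
  Otherwise $\tau^k\le D_k$ and $\kappa^k\ge5/6$.
  Then $\min(\varphi_k,\psi_k)\le-5/12<-(\tau^k+D_k)/\eps$, and Lemma~\ref{lem:nopass} applies.
\end{proof}

Each condition of Theorem~\ref{thm:main} implies the hypothesis of (i) or (ii), so the safeguard loses none of those termination guarantees.
By Corollary~\ref{cor:nobound}, no bound like (ii) holds without it.

\begin{remark}
  Our results concern exact iterations in a fixed metric.
  They do not cover the adaptive scaling and Anderson acceleration used in the SCS code, or the earlier iteration of \cite{OCPB16}.
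  A non-conic second function, as allowed in \cite{Ban26}, is covered only through the reformulation in \S\ref{sec:prelim}.
  Theorem~\ref{thm:fail} does not give a numerical threshold for $\eta$.
\end{remark}

\appendix

\section{Supporting Results}

The proof below follows that of Pringsheim's theorem and of \cite[Lem.~6]{LLG26}, with a cone and a relative error in place of exact nonnegativity.

\begin{lemma}\label{lem:pringsheim}
  Let $\mcf{S}$ be a closed convex cone in a Euclidean space, let $\Lambda$ be its lineality space, and let $\pi$ be the projection onto $\Lambda^\perp$.
  Let $L_0,L_1$ be matrices, and let $(\xi^k)$ be a bounded sequence with $L_0\xi^{k+1}+L_1\xi^k=0$.
  Suppose that, for every $\delta>0$, we have $\dist(\xi^k,\mcf{S})\le\delta\norm{\pi\xi^k}$ for all large $k$.
  If the radius of convergence $\rho$ of $\sum_k\norm{\pi\xi^k}\zeta^k$ is finite, then $(L_0+\rho L_1)\xi=0$ for some nonzero $\xi\in\mcf{S}$.
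\end{lemma}
\begin{proof}
  Write $L(\zeta)=L_0+\zeta L_1$, and suppose that no such $\xi$ exists.
  By compactness of the unit sphere, there are $M>0$ and $\rho'\in\left]0,\rho\right[$ such that
  \begin{equation}\label{eqn:coercive}
    \norm{\xi}\le M\big(\norm{L(\zeta)\xi}+\dist(\xi,\mcf{S})\big)\qquad\text{for all } \xi \text{ and all } \zeta\in[\rho',\rho].
  \end{equation}
  The cone $\pi\mcf{S}=\mcf{S}\cap\Lambda^\perp$ is closed and pointed, so some $\ell\in\Lambda^\perp$ satisfies $\ip{\ell}{\xi}\ge2\norm{\pi\xi}$ on $\mcf{S}$.
  Choose $\delta>0$ with $\delta(2+\norm{\ell})\le1$ and $2M\delta\norm{\ell}\le1$.
  After dropping finitely many terms and indexing from $0$, we have $\dist(\xi^k,\mcf{S})\le\delta\norm{\pi\xi^k}$ for all $k$, and hence
  \[
    \norm{\pi\xi^k}\le c_k\eqdef\ip{\ell}{\xi^k}\le\norm{\ell}\norm{\pi\xi^k}.
  \]

  For complex $|\zeta|<1$, the series $X(\zeta)\eqdef\sum_k\zeta^k\xi^k$ converges and satisfies $L(\zeta)X(\zeta)=L_0\xi^0$.
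  Its projection $\pi X$ is analytic for $|\zeta|<\rho$.
  Let $J(\zeta)$ be the matrix of the restriction of $L(\zeta)$ to $\Lambda$, and identify $\Lambda$ with its coordinate space.
  By \eqref{eqn:coercive}, the polynomial $\det(J^TJ)$ has no zero in $[\rho',\rho]$.
  The formula
  \[
    X=\pi X+(J^TJ)^{-1}J^T\big(L_0\xi^0-L\,\pi X\big)
  \]
  therefore continues $X$ meromorphically to $|\zeta|<\rho$, with no pole in $[\rho',\rho[$.
  (If $\Lambda=\{0\}$, then $X=\pi X$.)
  The identity $LX=L_0\xi^0$ persists.

  Fix $\zeta\in[\rho',\rho[$, and let $X_j$ be the $j$th Taylor coefficient of $X$ at $\zeta$.
  Then
  \[
    L(\zeta)X_0=L_0\xi^0,\qquad L(\zeta)X_{j+1}=-L_1X_j,\qquad \pi X_j=\sum_{k\ge j}\binom{k}{j}\zeta^{k-j}\pi\xi^k.
  \]
  The function $\dist(\cdot,\mcf{S})$ is sublinear and invariant under translation by $\Lambda$, so
  \[
    \dist(X_j,\mcf{S})\le\delta\sum_{k\ge j}\binom{k}{j}\zeta^{k-j}c_k=\delta\ip{\ell}{X_j}\le\frac{\norm{X_j}}{2M}.
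  \]
  Now \eqref{eqn:coercive} gives $\norm{X_j}\le2M\norm{L(\zeta)X_j}$.
  By induction, $\norm{X_j}\le M_1^{j+1}$ for some $M_1>0$ that does not depend on $\zeta$.
  Put $t=1/(2M_1)$.
  Since all $c_k$ are nonnegative,
  \[
    \sum_kc_k(\zeta+t)^k=\sum_jt^j\ip{\ell}{X_j}<\infty.
  \]
  Choosing $\zeta>\rho-t$ contradicts the definition of $\rho$.
\end{proof}

\end{document}
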